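\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Cpt}{Cpt}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\mathcal P}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\title{Chromatic compactness at $\aleph_\omega$ for large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the extent to which the chromatic number of a graph can be controlled by its subgraphs of size less than $\aleph_\omega$. Relative to large cardinals, it is consistent with $\GCH$ that for every $n\geq 1$, a graph of size at most $\aleph_{\omega_n}$ is $\aleph_n$-colorable whenever all of these subgraphs are. This was previously known for graphs of size $\aleph_{\omega+1}$.
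\end{abstract}
\maketitle

\section{Introduction}

The de Bruijn--Erd\H{o}s theorem \cite{dBE} says that for finite $k$, a graph is $k$-colorable if all of its finite subgraphs are. With infinitely many colors, its proof by ultrafilters still gives a bound. Recall that an ultrafilter on a family of subsets of $\lambda$ is \emph{fine} if it contains $\{x:\alpha\in x\}$ for each $\alpha<\lambda$.

\begin{prop}\label{bound}
Suppose $U$ is a fine ultrafilter on $[\lambda]^{<\kappa}$, and $\Gamma$ is a graph on $\lambda$ whose subgraphs of size $<\kappa$ are $\sigma$-colorable. Then $\chi(\Gamma)\leq|\Ult(\sigma,U)|$.
\end{prop}

Indeed, choose proper colorings $c_x:x\to\sigma$, and give $\alpha$ the color $[x\mapsto c_x(\alpha)]_U$.

Erd\H{o}s and Hajnal \cite{EH} showed that for each finite $k$ and infinite $\sigma$, there is a graph of chromatic number $>\sigma$ whose subgraphs of size $\leq\beth_k(\sigma)$ are $\sigma$-colorable. Thus under $\GCH$, the first cardinal at which one can hope for a compactness theorem with $\aleph_n$ colors is $\aleph_\omega$.

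\begin{definition}
$\Cpt(\lambda,\sigma)$ is the statement that a graph of size $\leq\lambda$ is $\sigma$-colorable whenever all of its subgraphs of size $<\aleph_\omega$ are $\sigma$-colorable.
\end{definition}

Using the ultrafilter of Ben-David and Magidor \cite{BM}, Shelah \cite{Sh90} proved the consistency of $\GCH$ together with $\Cpt(\aleph_{\omega+1},\aleph_n)$ for all $n\geq1$. Unger \cite{Unger} gave an analogue at $\aleph_{\omega_1+1}$, and Jirattikansakul, Oren and Rinot \cite{JOR} obtained analogues at all successors of singular cardinals simultaneously. Each of these theorems passes from the subgraphs of size $<\mu$ to a graph of size $\mu^+$, for a singular $\mu$. Below $\aleph_\omega$, Eskew and Hayut \cite{EHdense} derived reflection principles for chromatic numbers from dense ideals.

In the other direction, Shelah announced in \cite{Sh13} that $\ZFC$ provides, for each regular $\sigma$, a graph of chromatic number $>\sigma$ whose subgraphs of size $<\aleph_{\sigma+1}$ are $\sigma$-colorable. The preprint \cite{ShMore} gives it $\aleph_{\sigma+1}^{\,\sigma}$ vertices. This leaves open the consistency of $\Cpt(\lambda,\aleph_n)$ in the long interval between $\aleph_{\omega+1}$ and $\aleph_{\omega_n+1}$. We settle it for the whole interval, and for all $n$ in one model.

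\begin{theorem}\label{main}
Assume $\GCH$, and suppose there is a supercompact cardinal with a measurable cardinal above it. Then there is a generic extension satisfying $\GCH$ in which, for every $n\geq1$, $\Cpt(\aleph_{\omega_n},\aleph_n)$ holds and $\Cpt(\aleph_{\omega_n+1},\aleph_n)$ fails.
\end{theorem}

According to \cite{ShMore}, no model of $\GCH$ can do better. Our proofs do not depend on that preprint.

The difficulty is the following. In the argument of \cite{BM}, a supercompact $\kappa$ is turned into $\aleph_\omega$, and the cardinals between $\kappa$ and the size of the graph are reflected above each Prikry point, where they are not collapsed. So the method can accommodate only finitely many of them. We get around this with an interval of cardinals that is long in our model but becomes finite in each member of a directed family of further extensions. In all of these extensions $\kappa$ is supercompact, and we glue together the resulting measures. Generic ultrafilters have been glued before to produce indecomposable ultrafilters on inaccessible cardinals; see \cite{Sheard} and \cite{LRZ}.

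Section \ref{limits} recalls Shelah's construction of counterexamples from free families. Section \ref{prikry} describes the Prikry forcing and what it retains of a supercompactness measure. Theorem \ref{main} is proved in Section \ref{model}, and Section \ref{apps} applies it to products of graphs and to the Erd\H{o}s--Hajnal graphs. Some questions are collected at the end.

\section{Limitations on chromatic compactness}\label{limits}

\begin{definition}
A family $\la\eta_\alpha:\alpha\in A\ra$ of functions with domain $\sigma$ is \emph{free} if there is $i:A\to\sigma$ such that $\eta_\alpha(k)\neq\eta_\beta(k)$ whenever $\alpha\neq\beta$ and $k\geq i(\alpha),i(\beta)$.
\end{definition}

The next lemma is essentially from \cite{Sh13}. We include a proof of the form that we need.

\begin{lemma}[Shelah]\label{free}
Suppose $\sigma<\nu$ are infinite cardinals, $\sigma$ is regular, and $(\nu^+)^\sigma=\nu^+$. Suppose $\la\eta_\alpha:\alpha<\nu^+\ra$ is a family of functions from $\sigma$ to $\nu$ whose subfamilies of size $<\aleph_\omega$ are free. Then $\Cpt(\nu^+,\sigma)$ fails.
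\end{lemma}

\begin{proof}
By recursion on $\alpha<\nu^+$, let $W_\alpha$ consist of the pairs $(\alpha,v)$ such that $v$ is a partial function on $\sigma$, and for each $k\in\dom v$, there is $\beta<\alpha$ with $v(k)\in W_\beta$ and $\eta_\beta(k)=\eta_\alpha(k)$. Let $\Gamma$ be the graph on $\bigcup_\alpha W_\alpha$ in which $(\alpha,v)$ is joined to each $v(k)$. It has size $\nu^+$.

Let $c$ color the vertices with $\sigma$ colors. For $k<\sigma$ and $\zeta<\nu$, if there is a vertex $(\beta,u)$ of color $k$ with $\eta_\beta(k)=\zeta$, choose one and call it $w_{k,\zeta}$. Let $\alpha<\nu^+$ be above the first coordinates of all the chosen vertices, and put $v(k)=w_{k,\eta_\alpha(k)}$ whenever this exists. If $k=c(\alpha,v)$, then $(\alpha,v)$ itself shows that $w_{k,\eta_\alpha(k)}$ exists. Thus $c$ is not proper.

Now take a subgraph of size $<\aleph_\omega$, and let $i$ witness freeness on the set of first coordinates of its vertices. Split the vertices $(\alpha,v)$ into $\sigma$ classes according to $i(\alpha)$. If $(\alpha,v)$ and $v(k)$ are both in class $i_0$, then $k<i_0$. So when we well-order a class in a way that respects the first coordinate, each vertex has fewer than $\sigma$ earlier neighbors. Hence each class is $\sigma$-colorable, and so is the subgraph.
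\end{proof}

\section{Prikry forcing and supercompactness measures}\label{prikry}

In this section, $\kappa$ is measurable and $2^\kappa=\kappa^+$. For $m\geq1$, let $A_m$ be the set of inaccessible $\nu<\kappa$ such that $2^{\nu^{+k}}=\nu^{+k+1}$ for all $k\leq m$, and suppose $U_m$ is a normal measure on $\kappa$ containing $A_m$. We use Prikry forcing with interleaved collapses and guiding generics (see \cite{Gitik}), leaving a gap that grows with $m$.

Let $j_m:V\to M_m$ be the ultrapower by $U_m$. The poset $\col(\kappa^{+m+2},{<}j_m(\kappa))^{M_m}$ is $\kappa^+$-closed in $V$ and has $\kappa^+$ many maximal antichains in $M_m$, so we may fix an $M_m$-generic filter $K_m$ for it. Let $\mathcal F_m$ be the set of functions $F$ such that $\dom F\in U_m$, $\dom F\subseteq A_m$, $F(\nu)\in\col(\nu^{+m+2},{<}\kappa)$ for $\nu\in\dom F$, and $[F]_{U_m}\in K_m$. Put $F'\leq F$ when $\dom F'\subseteq\dom F$ and $F'(\nu)\supseteq F(\nu)$ for $\nu\in\dom F'$. We will use two properties of $\mathcal F_m$:
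\begin{enumerate}
\item[(F1)] Given $F_s\in\mathcal F_m$ for $s\in V_\kappa$, there is $F\in\mathcal F_m$ such that whenever $\nu\in\dom F$ and $s\in V_\nu$, we have $\nu\in\dom F_s$ and $F(\nu)\supseteq F_s(\nu)$.
\item[(F2)] Given dense sets $D_\nu\subseteq\col(\nu^{+m+2},{<}\kappa)$ for $\nu\in A_m$, there is $F\in\mathcal F_m$ with $F(\nu)\in D_\nu$ for all $\nu\in\dom F$.
\end{enumerate}
For (F1), note that $\la[F_s]:s\in V_\kappa\ra\in M_m$, and that its union is a member of $K_m$ represented by $\nu\mapsto\bigcup_{s\in V_\nu}F_s(\nu)$. (F2) is the genericity of $K_m$. By (F1), fewer than $\kappa$ members of $\mathcal F_m$ have a lower bound in $\mathcal F_m$. Both properties persist to any extension with the same subsets of $V_\kappa$, and so the results of this section apply to the same posets in any such extension.

For a regular uncountable $\rho<\kappa$ and $l<\omega$, conditions in $\mathbb P(\rho,l)$ are sequences
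\[
p=\la c_l,\kappa_{l+1},c_{l+1},\dots,\kappa_r,c_r\ra^\frown\la F_m:m>r\ra,
\]
where $r\geq l$ and, writing $\kappa_{r+1}=\kappa$:
\begin{enumerate}
\item $\rho<\kappa_{l+1}<\dots<\kappa_{r+1}$, and $\kappa_m\in A_m$ for $l<m\leq r$.
\item $c_l\in\col(\rho,{<}\kappa_{l+1})$, and $c_m\in\col(\kappa_m^{+m+2},{<}\kappa_{m+1})$ for $l<m\leq r$.
\item $F_m\in\mathcal F_m$ for $m>r$.
\end{enumerate}
We call $r$ the \emph{length} of $p$, and the finite part its \emph{stem}. If $p'$ has length $r'$, we put $p'\leq p$ when:
\begin{enumerate}
\item $r'\geq r$, $\kappa'_m=\kappa_m$ for $l<m\leq r$, and $c'_m\supseteq c_m$ for $l\leq m\leq r$.
\item $\kappa'_m\in\dom F_m$ and $c'_m\supseteq F_m(\kappa'_m)$ for $r<m\leq r'$.
\item $F'_m\leq F_m$ for $m>r'$.
\end{enumerate}
If also $r'=r$, we write $p'\leq^*p$. The order $\leq^*$ is $\rho$-closed. Conditions with the same stem are compatible, so the poset is $\kappa^+$-c.c., and its size is $\kappa^+$.

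\begin{lemma}\label{prikryprop}
For every $p\in\mathbb P(\rho,l)$ and every sentence $\varphi$ of the forcing language, some $q\leq^*p$ decides $\varphi$.
\end{lemma}

\begin{proof}
Call a stem \emph{good} if some condition with that stem decides $\varphi$. Let $s$ be a stem of length $r$ that is not good. For $\psi\in\{\varphi,\neg\varphi\}$ and $\nu\in A_{r+1}$, let $O^\psi_\nu$ be the open set of $d\in\col(\nu^{+r+3},{<}\kappa)$ such that $s^\frown\la\nu,d\ra$ is the stem of a condition forcing $\psi$. Using (F2) and shrinking the domain, we find $F_s\in\mathcal F_{r+1}$ for which one of the following holds:
\begin{enumerate}
\item[(i)] For a fixed $\psi$, $F_s(\nu)\in O_\nu^\psi$ for all $\nu\in\dom F_s$.
\item[(ii)] For no $\nu\in\dom F_s$ does $F_s(\nu)$ have an extension in $O_\nu^\varphi\cup O_\nu^{\neg\varphi}$.
\end{enumerate}
Suppose (i) holds. Choose conditions $q_\nu=s^\frown\la\nu,F_s(\nu)\ra^\frown\vec E^\nu$ forcing $\psi$. By (F1), for each $k>r+1$ there is $E_k\in\mathcal F_k$ whose restriction above $\nu$ is $\leq E_k^\nu$, for every $\nu\in\dom F_s$. Any extension of $s^\frown\la F_s\ra^\frown\vec E$ whose Prikry point at index $r+1$ is $\nu$ is then compatible with $q_\nu$. Hence $s^\frown\la F_s\ra^\frown\vec E$ forces $\psi$, although $s$ is not good. So (ii) holds.

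For each $r$, apply (F1) to the functions $F_s$, where $s$ ranges over the stems of length $r$ that are not good, and call the result $F^*_{r+1}$. Let $p^*\leq^*p$ have all its functions below the corresponding $F^*_m$, and let $q\leq p^*$ decide $\varphi$. The stem of $q$ is good. If $s^\frown\la\nu,d\ra$ is a good initial segment of this stem that is longer than $p$, then $s\in V_\nu$, and (ii) shows that $s$ is good as well. Descending, we reach a good stem of the same length as $p$. A condition with that stem deciding $\varphi$ has a common extension with $p$ of the same length.
\end{proof}

Let $\mathbb P=\mathbb P(\omega_1,0)$. For $m\geq1$ and inaccessible $\nu\leq\kappa$, let $\mathbb S_m(\nu)$ be the set of stems of length $m-1$ that belong to $V_\nu$, ordered by keeping the Prikry points and extending the collapse conditions. It has size $\nu$. For $\nu\in A_m$, the conditions of $\mathbb P$ with $\kappa_m=\nu$ form the product
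\begin{equation}\label{factor}
\mathbb S_m(\nu)\times\mathbb P(\nu^{+m+2},m).
\end{equation}
Thus a generic $G\subseteq\mathbb P$ gives a sequence $\la\kappa_m:m\geq1\ra$ cofinal in $\kappa$, and generic filters $G_m\subseteq\mathbb S_m(\kappa_m)$.

\begin{corollary}\label{cards}
$\mathbb P$ forces that $\kappa=\aleph_\omega$ and that $\GCH$ holds below $\aleph_\omega$.
\end{corollary}

\begin{proof}
By Lemma \ref{prikryprop}, the second factor of \eqref{factor} adds no subsets of $\nu$. So each subset of $\kappa_m$ in $V[G]$ lies in $V[G_m]$, which is an extension by a finite product of Levy collapses. It follows that the uncountable cardinals of $V[G]$ below $\kappa$ are $\omega_1$ and the $\kappa_m^{+k}$ for $k\leq m+2$. $\GCH$ holds at $\kappa_m^{+k}$ for $k\leq m$ because $\kappa_m\in A_m$, and the collapses force it at the remaining cardinals.
\end{proof}

For $0<\tau<\kappa$ and $R\subseteq V_\kappa\times\tau$, let $\dot\gamma_{m,R}$ be a $\mathbb P$-name for the least $\beta$ such that $(s,\beta)\in R$ for some $s\in G_m$, or for $0$ if there is no such $\beta$.

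\begin{lemma}\label{reduce}
Suppose $\nu\in A_m$, $\tau\leq\nu$, $\dot y$ is a $\mathbb P$-name for an ordinal below $\tau$, and $q\in\mathbb P(\nu^{+m+2},m)$. There are $q'\leq^*q$ and $R\subseteq\mathbb S_m(\nu)\times\tau$ such that $(s,q')\Vdash\dot y=\dot\gamma_{m,R}$ for all $s\in\mathbb S_m(\nu)$.
\end{lemma}

\begin{proof}
By Lemma \ref{prikryprop} and the closure of $\leq^*$, there is $q'\leq^*q$ deciding each of the $\nu$ many statements ``$s\Vdash_{\mathbb S_m(\nu)}\dot y=\beta$.'' Let $R$ be the set of $(s,\beta)$ for which the decision is positive. Then $\dom R$ is dense in $\mathbb S_m(\nu)$, and $(s,q')\Vdash\dot y=\beta$ for $(s,\beta)\in R$.
\end{proof}

We say that $U_m$ is the \emph{projection} of a normal fine measure on $\p_\kappa(\theta)$ if the associated embedding $j$ satisfies $U_m=\{A\subseteq\kappa:\kappa\in j(A)\}$. The following is a version, for names, of the main idea of \cite{BM}.

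\begin{lemma}\label{local}
Let $m\geq1$, let $\theta$ be an ordinal, and let $X=\p_\kappa(\theta)$. Suppose $|\theta|=|X|=\kappa^{+m+1}$, $2^{|\theta|}=|\theta|^+$, and $U_m$ is the projection of a normal fine measure on $X$. Then there is a collection $\mathcal L$ of $\mathbb P$-names for subsets of $X$ such that:
\begin{enumerate}
\item[(a)] If $\dot A_0,\dot A_1\in\mathcal L$ and $\Vdash\dot A_0\cap\dot A_1\subseteq\dot A\subseteq X$, then $\dot A\in\mathcal L$.
\item[(b)] For each $\alpha<\theta$, the check name for $\{x\in X:\alpha\in x\}$ is in $\mathcal L$.
\item[(c)] No condition of length $<m$ forces a member of $\mathcal L$ to be empty.
\item[(d)] If $\tau<\kappa$ and $\dot f$ is a name for a function from $X$ to $\tau$, then for some $R\subseteq V_\kappa\times\tau$, the names for $\{x\in X:\dot f(x)=\dot\gamma_{m,R}\}$ are in $\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
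Let $j:V\to M$ be the ultrapower by the measure on $X$, and let $\mathbb C=\col(\kappa^{+m+2},{<}j(\kappa))^M$. For each $F\in\mathcal F_m$, we have $\kappa\in\dom j(F)$. The conditions $j(F)(\kappa)$ form a directed subset of $\mathbb C$ of size at most $\kappa^+$. Since $M$ is closed under $|\theta|$-sequences, their union $d^*$ is in $\mathbb C$. Moreover, $\mathbb C$ is $|\theta|^+$-closed in $V$, and the number of its maximal antichains in $M$ is $|j(\kappa)|\leq2^{|X|}=|\theta|^+$. Thus there is an $M$-generic filter $K^*\subseteq\mathbb C$ containing $d^*$.

We consider the conditions of $j(\mathbb P)$ whose $m^{\mathrm{th}}$ Prikry point is $\kappa$. Put $\dot A\in\mathcal L$ when there are $d\in K^*$ and $\vec E=\la E_k:k>m\ra$ such that, in $M$,
\[
s^\frown\la\kappa,d\ra^\frown\vec E\ \Vdash\ j[\theta]\in j(\dot A)\qquad\text{for all }s\in\mathbb S_m(\kappa).
\]
Clause (a) holds since $K^*$ and the sets $j(\mathcal F_k)$ are directed. Clause (b) holds since $j(\alpha)\in j[\theta]$.

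For (c), let $d$ and $\vec E$ witness $\dot A\in\mathcal L$, and let $p$ have length $<m$. By extending $p$, we may assume $p=s^\frown\la F_k:k\geq m\ra$ with $s\in\mathbb S_m(\kappa)$. Take $E'_k\leq E_k,j(F_k)$ for $k>m$. Then $s^\frown\la\kappa,d\cup d^*\ra^\frown\vec E'$ extends $j(p)$ and forces $j(\dot A)\neq\emptyset$. By elementarity, $p$ does not force $\dot A=\emptyset$.

For (d), apply Lemma \ref{reduce} in $M$, with $\nu=\kappa$, to the name $\dot y=j(\dot f)(j[\theta])$. It shows that for densely many $d\in\mathbb C$, there are $\vec E$ and $R\subseteq\mathbb S_m(\kappa)\times\tau$ such that every $s^\frown\la\kappa,d\ra^\frown\vec E$ forces $\dot y$ to be the ordinal computed from $R$ and $G_m$. Choose such a $d$ in $K^*$. These conditions force $G_m\subseteq V_\kappa$, and $j(R)\cap V_\kappa=R$. So they force $\dot y=j(\dot\gamma_{m,R})$, as required.
\end{proof}

\section{Compactness below $\aleph_{\omega_\omega}$}\label{model}

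We will derive the positive part of Theorem \ref{main} from the following.

\begin{theorem}\label{uf}
Under the hypotheses of Theorem \ref{main}, there is a generic extension satisfying $\GCH$ in which, for every infinite $\xi<\omega_\omega$, there is a fine ultrafilter $U$ on $[\aleph_\xi]^{<\aleph_\omega}$ such that $|\Ult(\tau,U)|\leq\tau^{|\xi|}$ for all $\tau<\aleph_\omega$.
\end{theorem}

Let $\kappa$ be supercompact and let $\Omega>\kappa$ be measurable. After Laver's preparation \cite{Laver}, we may assume that the supercompactness of $\kappa$ is indestructible by $\kappa$-directed-closed forcing, $\Omega$ is measurable, and $\GCH$ holds at and above $\kappa$. Call this model $V$.

For $m\geq1$ and inaccessibles $\nu_1<\dots<\nu_m$ above $\kappa$, put $\nu_0=\kappa^+$ and
\[
\mathbb L(\nu_1,\dots,\nu_m)=\prod_{k<m}\col(\nu_k^+,\nu_{k+1}).
\]
This poset is $\kappa^{++}$-directed-closed and weakly homogeneous. It forces $|\nu_m|=\kappa^{+m+1}$ and preserves $\GCH$ at and above $\kappa$.

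\begin{lemma}\label{indisc}
There are normal measures $U_m$ on $\kappa$, for $m\geq1$, and an increasing sequence $\la\theta_\beta:\beta<\kappa\ra$ of inaccessibles above $\kappa$, with the following property. Whenever $\nu_1<\dots<\nu_m$ are taken from the sequence, $\mathbb L(\nu_1,\dots,\nu_m)$ forces that $U_m$ is the projection of a normal fine measure on $\p_\kappa(\nu_m)$. Moreover, $A_m\in U_m$.
\end{lemma}

\begin{proof}
Let $\vec\nu=(\nu_1,\dots,\nu_m)$ be any increasing tuple of inaccessibles in $(\kappa,\Omega)$. After forcing with $\mathbb L(\vec\nu)$, there is a normal fine measure on $\p_\kappa(\nu_m)$. Its projection $U(\vec\nu)$ is in $V$, since the forcing adds no $\kappa^+$-sequences. By homogeneity, the trivial condition forces that $U(\vec\nu)$ is such a projection. The corresponding ultrapower is closed under $\kappa^{+m+1}$-sequences, so it satisfies $\GCH$ at $\kappa^{+k}$ for $k\leq m$. Hence $A_m\in U(\vec\nu)$.

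There are fewer than $\Omega$ normal measures on $\kappa$. By Rowbottom's theorem, there is an unbounded set of inaccessibles in $(\kappa,\Omega)$ on which $U(\vec\nu)$ depends only on the length of $\vec\nu$. Let $\la\theta_\beta:\beta<\kappa\ra$ list its first $\kappa$ elements.
\end{proof}

Let $\mathbb P$ be the forcing of Section \ref{prikry} built from these measures. Put $\rho_0=\kappa^{++}$, and $\rho_\beta=(\sup_{\beta'<\beta}\theta_{\beta'})^+$ for $0<\beta<\kappa$. Note that $\rho_\beta<\theta_\beta$ and $\rho_{\beta+1}=\theta_\beta^+$. For a finite $b\subseteq\kappa$, let
\[
J_b=\{(\beta,\gamma):\beta\leq\gamma<\kappa\text{ and }[\beta,\gamma)\cap b=\emptyset\},\qquad
\mathbb T_b=\prod_{(\beta,\gamma)\in J_b}\col(\rho_\beta,\theta_\gamma),
\]
where the product has full support. The sets $J_b$ shrink as $b$ grows. We identify $\mathbb T_b$ with the set of conditions in $\mathbb T_\emptyset$ that are trivial outside $J_b$.

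\begin{definition}
$\mathbb K$ is the set $\mathbb T_\emptyset$, preordered by putting $t'\leq_{\mathbb K}t$ when $t'\restriction J_b\leq t\restriction J_b$ for some finite $b\subseteq\kappa$.
\end{definition}

If $b$ witnesses $t'\leq_{\mathbb K}t$, then so does every larger finite set. Each $t$ is equivalent in $\mathbb K$ to $t\restriction J_b$. The inclusion of $\mathbb T_b$ in $\mathbb K$ is a projection. Indeed, suppose $t\in\mathbb T_b$ and $b'\supseteq b$ witnesses $t'\leq_{\mathbb K}t$. The condition that agrees with $t'$ on $J_{b'}$ and with $t$ elsewhere extends $t$ in $\mathbb T_b$ and is equivalent to $t'$ in $\mathbb K$. In particular, $\mathbb K$ is a projection of a $\kappa^{++}$-closed poset.

For $\xi<\kappa$, define $\mathbb T_b^\xi$ and $\mathbb K^\xi$ in the same way, using only the pairs with $\gamma\leq\xi$. These posets have size $\theta_\xi$, and $\mathbb T_b^\xi$ projects to $\mathbb K^\xi$ as above. If $\xi\in b$, then every $(\beta,\gamma)\in J_b$ has $\gamma\leq\xi$ or $\beta>\xi$. So $\mathbb K$ is equivalent to the product of $\mathbb K^\xi$ and a projection of a $\theta_\xi^+$-closed poset.

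Let $H\times G\subseteq\mathbb K\times\mathbb P$ be generic over $V$, and let $H^\xi$ be the induced generic for $\mathbb K^\xi$. By Easton's Lemma,
\begin{equation}\label{easton}
\p(\theta_\xi)\cap V[H]\subseteq V[H^\xi]\quad\text{and}\quad\p(\theta_\xi)\cap V[H][G]\subseteq V[H^\xi][G].
\end{equation}

\begin{lemma}\label{structure}
In $V[H][G]$, $\GCH$ holds, $\kappa=\aleph_\omega$, and $\la\rho_\beta:\beta<\kappa\ra$ enumerates the first $\kappa$ successor cardinals above $\aleph_{\omega+1}$.
\end{lemma}

\begin{proof}
First consider $V[H]$, which has no new $\kappa^+$-sequences. Since $(\beta,\beta)\in J_b$ for all $b$, we have $|\theta_\beta|\leq\rho_\beta$ there. By \eqref{easton}, $\rho_{\beta+1}=\theta_\beta^+$ remains a cardinal and $2^{\theta_\beta}=\rho_{\beta+1}$.

For a limit $\gamma\leq\kappa$, it follows that $\nu=\sup_{\beta<\gamma}\theta_\beta$ is a strong limit cardinal of cofinality at most $\kappa$. So $2^\nu=\nu^{\cf\nu}=|(\nu^+)^V|$. Thus $(\nu^+)^V$ remains a cardinal and $\GCH$ holds at $\nu$. Finally, $|\mathbb K|\leq(\sup_{\beta<\kappa}\theta_\beta)^+$, so nothing changes further up.

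Hence $V[H]$ satisfies $\GCH$ at and above $\kappa$, and the $\rho_\beta$ are its first $\kappa$ successor cardinals above $\kappa^+$. These facts are preserved by $\mathbb P$, which is $\kappa^+$-c.c.\ and of size $\kappa^+$. Corollary \ref{cards}, applied in $V[H]$, gives the rest.
\end{proof}

Fix an infinite $\xi<\kappa$. Let $X=\p_\kappa(\theta_\xi)^V$, and let $Z$ be the set of finite subsets of $\xi+1$ that contain $\xi$. The point of the construction is that for each $b\in Z$, the poset $\mathbb T^\xi_b$ leaves only finitely many cardinals between $\kappa$ and $\theta_\xi$.

\begin{lemma}\label{finite}
If $b\in Z$ and $m=|b|$, then $\mathbb T_b^\xi$ forces the hypotheses of Lemma \ref{local} for $m$ and $\theta=\theta_\xi$, and it does not change $\p_\kappa(\theta_\xi)$ or $\p(V_\kappa)$.
\end{lemma}

\begin{proof}
Write $b=\{\beta_1<\dots<\beta_m\}$, so that $\beta_m=\xi$. Put $\nu_0=\kappa^+$ and $\nu_k=\theta_{\beta_k}$. The elements of $b$ cut $\xi+1$ into the intervals $[0,\beta_1],(\beta_1,\beta_2],\dots,(\beta_{m-1},\beta_m]$. A pair $\beta\leq\gamma\leq\xi$ is in $J_b$ just when $\beta$ and $\gamma$ lie in the same interval.

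So $\mathbb T_b^\xi$ is a product of $m$ posets, the $k^{\mathrm{th}}$ of which is separative, $\nu_{k-1}^+$-closed, of size $\nu_k$, and collapses $\nu_k$ to $\nu_{k-1}^+$. By the uniqueness theorem for the collapse (see \cite[Section 14]{Cummings}), such a poset is forcing-equivalent to $\col(\nu_{k-1}^+,\nu_k)$. Thus $\mathbb T_b^\xi$ is equivalent to $\mathbb L(\nu_1,\dots,\nu_m)$, and Lemma \ref{indisc} applies.
\end{proof}

\begin{lemma}\label{glue}
In $V[H][G]$, there is a proper filter $\mathcal D$ on $Z\times X$ such that:
\begin{enumerate}
\item For each $\alpha<\theta_\xi$, $\{(b,x):\alpha\in x\}\in\mathcal D$.
\item For each $\tau<\kappa$ and $f:Z\times X\to\tau$, there is $g:Z\to\tau$ such that $\{(b,x):f(b,x)=g(b)\}\in\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|Z\times X|=\theta_\xi$ in $V$, by \eqref{easton} it suffices to work in $V[H^\xi][G]$. For $b\in Z$, let $\dot{\mathcal L}_b$ be a $\mathbb T_b^\xi$-name for a collection as in Lemma \ref{local}, with $m=|b|$. Suppose $\dot A$ is a $\mathbb K^\xi$-name for a $\mathbb P$-name for a subset of $Z\times X$. Let $\dot A_b$ be the corresponding name for the section $\{x:(b,x)\in\dot A\}$. Through the projection, we regard $\dot A_b$ as a $\mathbb T_b^\xi$-name for a $\mathbb P$-name.

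Put a set in $\mathcal D$ when it contains the interpretation, by $H^\xi$ and $G$, of some $\dot A$ for which there are $t\in H^\xi$ and $b_0\in Z$ such that
\begin{equation}\label{secure}
t\restriction J_b\ \Vdash_{\mathbb T_b^\xi}\ \dot A_b\in\dot{\mathcal L}_b\qquad\text{for all }b\in Z\text{ with }b\supseteq b_0.
\end{equation}
If \eqref{secure} holds for $t$ and $t'\leq_{\mathbb K}t$, then it holds for $t'$ after enlarging $b_0$. Since $H^\xi$ is a filter, Lemma \ref{local}(a) shows that $\mathcal D$ is closed under intersections. Clause (1) follows from Lemma \ref{local}(b), with $t$ trivial.

To see that $\mathcal D$ is proper, suppose \eqref{secure} holds and the interpretation of $\dot A$ is empty. Strengthening $t$, we may assume that $(t,p)$ forces $\dot A=\emptyset$ for some $p\in G$. Take $b\supseteq b_0$ in $Z$ such that $|b|$ exceeds the length of $p$. Let $T\subseteq\mathbb T_b^\xi$ be $V$-generic with $t\restriction J_b\in T$, and let $H'\subseteq\mathbb K^\xi$ be its projection. Then $t\in H'$, so $p$ forces over $V[H']$ that $\dot A_b$ is empty. It forces the same over the larger model $V[T]$. But there $\dot A_b\in\mathcal L_b$, contradicting Lemma \ref{local}(c).

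For (2), let $\dot f$ be a name for $f$ that is forced to be a function from $Z\times X$ to $\tau$. For $b\in Z$, let $D_b$ be the set of $t\in\mathbb T_b^\xi$ such that, for some $R\subseteq V_\kappa\times\tau$ in $V$,
\[
t\Vdash\text{``the $\mathbb P$-names for }\{x:\dot f(b,x)=\dot\gamma_{|b|,R}\}\text{ are in }\dot{\mathcal L}_b\text{.''}
\]
This set is open. It is dense by Lemma \ref{local}(d), since $\mathbb T_b^\xi$ adds no subsets of $V_\kappa$. Now $\mathbb T_b^\xi$ is a factor of $\mathbb T_\emptyset^\xi$, which is $\kappa^{++}$-closed, and $|Z|<\kappa$. Therefore
\[
\{t\in\mathbb T_\emptyset^\xi:t\restriction J_b\in D_b\text{ for all }b\in Z\}
\]
is dense in $\mathbb T_\emptyset^\xi$, and hence in $\mathbb K^\xi$. Let $t\in H^\xi$ belong to this set, and choose witnesses $\la R_b:b\in Z\ra$ in $V$. Let $g(b)$ be the interpretation of $\dot\gamma_{|b|,R_b}$ by $G$. Then $t$ satisfies \eqref{secure} for the natural name for $\{(b,x):f(b,x)=g(b)\}$.
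\end{proof}

\begin{proof}[Proof of Theorem \ref{uf}]
Work in $V[H][G]$, and let $\xi<\omega_\omega=\kappa$ be infinite. By Lemma \ref{structure}, $\aleph_\xi\leq\rho_\xi<\theta_\xi$. Extend $\mathcal D$ to an ultrafilter $U'$, and let $U$ be its image under $(b,x)\mapsto x\cap\aleph_\xi$. By clause (1) of Lemma \ref{glue}, $U$ is a fine ultrafilter on $[\aleph_\xi]^{<\aleph_\omega}$. By clause (2),
\[
|\Ult(\tau,U)|\leq|\Ult(\tau,U')|\leq\tau^{|Z|}=\tau^{|\xi|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $V[H][G]$ is as required. All alephs below are those of this model. Fix $n\geq1$.

Let $\Gamma$ be a graph whose subgraphs of size $<\aleph_\omega$ are $\aleph_n$-colorable. If $|\Gamma|=\aleph_\xi$ with $\omega\leq\xi<\omega_n$, then Proposition \ref{bound}, Theorem \ref{uf} and $\GCH$ give
\[
\chi(\Gamma)\leq\aleph_n^{\,\aleph_{n-1}}=\aleph_n.
\]
If $|\Gamma|=\aleph_{\omega_n}$, split the vertices into $\aleph_n$ sets of smaller size and color them with disjoint sets of $\aleph_n$ colors. Thus $\Cpt(\aleph_{\omega_n},\aleph_n)$ holds.

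For the failure at the next cardinal, let $\gamma=\omega_n<\kappa$ and $\nu=\sup_{\beta<\gamma}\rho_\beta$. By Lemma \ref{structure}, $\nu=\aleph_{\omega_n}$ and $\nu^+=\rho_\gamma<\theta_\gamma$. For each $\alpha<\rho_\gamma$, densely many $t$ have $\alpha\in\ran t(\beta,\gamma)$ for all $\beta<\gamma$. So in $V[H]$ we may choose $t_\alpha\in H$ and $\eta_\alpha\in\prod_{\beta<\gamma}\rho_\beta$ such that
\[
t_\alpha(\beta,\gamma)(\eta_\alpha(\beta))=\alpha\qquad\text{for all }\beta<\gamma.
\]
By Lemma \ref{free}, it is enough to show that $\la\eta_\alpha:\alpha\in A\ra$ is free whenever $|A|<\aleph_\omega$. Since $\mathbb P$ is $\kappa^+$-c.c., we may enlarge $A$ to a set in $V[H]$ of size at most $\kappa$. Then $\la t_\alpha:\alpha\in A\ra\in V$.

For each $\alpha\in A$, the conditions of $\mathbb K$ that extend $t_\alpha$ or are incompatible with it form a dense open set. As $\mathbb K$ is a projection of a $\kappa^{++}$-closed poset, the intersection of these sets is dense. So some $t\in H$ has $t\leq_{\mathbb K}t_\alpha$ for all $\alpha\in A$.

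For any finite $b$, we have $(\beta,\gamma)\in J_b$ for all sufficiently large $\beta<\gamma$. Hence for each $\alpha\in A$ there is $i(\alpha)<\gamma$ such that $t(\beta,\gamma)(\eta_\alpha(\beta))=\alpha$ whenever $i(\alpha)\leq\beta<\gamma$. Since each $t(\beta,\gamma)$ is a function, $i$ witnesses freeness.
\end{proof}

\section{Products and Erd\H{o}s--Hajnal graphs}\label{apps}

In the product $\Gamma\times\Delta$, the pairs $(u,v)$ and $(u',v')$ are adjacent when $u,u'$ are adjacent in $\Gamma$ and $v,v'$ are adjacent in $\Delta$. Hajnal \cite{Hajnal} showed that two $\aleph_1$-chromatic graphs can have a countably chromatic product. In the model of \cite{JOR}, the product of two graphs of size at most $\aleph_{\omega+1}$ and chromatic number at least $\aleph_\omega$ has chromatic number at least $\aleph_\omega$. The same argument, which rests on a lemma of Hajnal, now covers much larger graphs.

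\begin{corollary}
In the model of Theorem \ref{main}, if $|\Gamma|<\aleph_{\omega_\omega}$ and $\chi(\Gamma),\chi(\Delta)\geq\aleph_\omega$, then $\chi(\Gamma\times\Delta)\geq\aleph_\omega$.
\end{corollary}

\begin{proof}
Otherwise there is $n\geq1$ such that $|\Gamma|\leq\aleph_{\omega_n}$ and $\Gamma\times\Delta$ has a proper coloring $c$ with $\aleph_n$ colors. Let $\Gamma_0\subseteq\Gamma$ have size $<\aleph_\omega$. By $\GCH$, the map $v\mapsto c(\cdot,v)\restriction\Gamma_0$ takes fewer than $\aleph_\omega$ values, so it agrees on two adjacent vertices of $\Delta$. The common value is a proper coloring of $\Gamma_0$. Thus $\chi(\Gamma)\leq\aleph_n$ by Theorem \ref{main}, a contradiction.
\end{proof}

For regular $\lambda$, the Erd\H{o}s--Hajnal graph $G(\lambda,\omega)$ has as vertices the functions from $\lambda$ to $\omega$, two of which are adjacent when they disagree on a final segment. The case $\lambda=\omega_n$ is treated in \cite{EHdense}.

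\begin{corollary}
In the model of Theorem \ref{main}, if $n<\omega$ and $\lambda$ is regular with $\aleph_\omega<\lambda<\aleph_{\omega_{n+1}}$, then $\chi(G(\lambda,\omega))\leq\aleph_{n+1}$.
\end{corollary}

\begin{proof}
Write $\lambda=\aleph_\xi$, so that $|\xi|\leq\aleph_n$. Let $U$ be given by Theorem \ref{uf}, and let $W$ be its image under $x\mapsto\sup x$. Then $W$ is a uniform ultrafilter on $\lambda$, and $|\Ult(\omega,W)|\leq2^{\aleph_n}=\aleph_{n+1}$. The map $f\mapsto[f]_W$ is a proper coloring.
\end{proof}

\section{Open Problems}

When the small subgraphs are countably chromatic, our bound on the chromatic number still grows with the size of the graph. The counterexamples of Section \ref{limits} do not show that this growth is necessary.

\begin{question}
Is it consistent that every graph whose subgraphs of size $<\aleph_\omega$ are countably chromatic has chromatic number at most $\aleph_\omega$?
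\end{question}

Our construction uses a single Prikry forcing, so it handles only one $\omega$-block of colors. A global version would have to combine it with a Radin forcing such as the one in \cite{JOR}.

\begin{question}
Is it consistent that for every uncountable regular $\sigma$, a graph of size at most $\sigma^{+\sigma}$ is $\sigma$-colorable whenever all of its subgraphs of size $<\sigma^{+\omega}$ are?
\end{question}

\end{document}
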